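\documentclass[prd,amsfonts,amssymb,amsmath,onecolumn]{revtex4-2}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Halo-Independent Strong Lensing of Charged Black Holes: a Monotone Lensing Mass and Sharp Charge Bounds from EHT Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study lensing by a static, spherical black hole of charge $Q$ inside an arbitrary dark matter halo. The only condition on the halo is the null energy condition outside the photon sphere. For each impact parameter $u$, let $m_L(u)$ be the mass of the Reissner--Nordstr\"om (RN) lens of charge $Q$ that produces the same exact deflection angle. We prove that $m_L$ is nondecreasing, from the critical impact parameter $u_{ph}$ out to infinity. Consequently, RN bends light least among all such lenses with given $u_{ph}$ and $Q$, and most among those with given total mass and $Q$. We also prove that the strong deflection coefficient $\bar a$ obeys $12Q^2\le u_{ph}^2(1-\bar a^{-4})$, a charge bound that involves no mass. Finally, the shadow cannot be larger than the RN shadow computed from the Keplerian mass of any circular orbit at which the radial pressure of the halo is nonnegative. All these inequalities are sharp. They extend the Event Horizon Telescope limits on the charges of $M87^*$ and $SgrA^*$ from vacuum and from particular density profiles to the whole class of halos.
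\end{abstract}

\maketitle

\section{Introduction}

The images of $M87^*$ and $SgrA^*$ taken by the Event Horizon Telescope (EHT) \cite{EHT1,EHT2} have made light bending near a black hole (BH) a measurable effect. Electric charge shrinks the shadow of a Reissner--Nordstr\"om (RN) BH. A measured shadow and an independently measured mass therefore limit the charge \cite{Zakharov,Kocherlakota,Vagnozzi}.

Both objects are surrounded by dark matter (DM), whose distribution close to the BH is unknown. The usual approach is to choose a density profile and build a metric from it. One construction uses the Newtonian rotation curve \cite{Xu,Jusufi}, although the resulting stress tensor differs from that of the assumed halo \cite{Bolokhov}. Another treats the halo as an Einstein cluster, which has no radial pressure \cite{Cardoso}. For halos of cluster type, Refs.~\cite{Toshmatov,Shen} compare the shadow with the mass inferred from orbits, and Ref.~\cite{Shen} finds that an unnoticed spike makes the shadow look too small.

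Strong lensing gives more information than the shadow alone. Rays passing near the photon sphere form a sequence of relativistic images \cite{Darwin,VE}, whose positions, fluxes and delays follow from the strong deflection expansion \cite{Bozza,Eiroa,BozzaMancini,Tsukamoto}. Molla \emph{et al.}~\cite{Molla} applied this expansion to charged BHs in a universal rotation curve (URC) halo and in a cold dark matter (CDM) halo. Working numerically with truncated lapse functions, they found that the strong deflection angle grows with $|Q|$, and they obtained $|Q|\lesssim0.37M$ for $M87^*$ and $|Q|\lesssim0.59M$ for $SgrA^*$. We ask what can be proved when the halo is not specified at all.

The profile-independent results known to us concern the photon sphere and the shadow. Following Refs.~\cite{Hod,CGP,LuLyu}, Yang and L\"u \cite{YangLu} proved $u_{ph}\le3\sqrt3M$ from the weak and strong energy conditions. Using a monotone mass function, they also showed that under the null energy condition (NEC) RN has the largest photon sphere radius at given mass and charge. Further energy-condition bounds on these quantities appear in Refs.~\cite{Hod26,Vertogradov,FuSong,Walia}. Gallo and M\"adler \cite{Gallo} bounded the Lyapunov exponent, in a form equivalent to $\bar a\ge1$, and Igata \cite{Igata} expressed $\bar a$ through the stress tensor at the photon sphere.

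Our main result, Theorem~\ref{thm:main}, controls the exact deflection angle at \emph{every} impact parameter above $u_{ph}$, using only the NEC. In the weak field, $u\alpha_D/4$ is the projected mass inside radius $u$, and it grows with $u$ when the density is positive. Theorem~\ref{thm:main} is a nonlinear version of this fact that holds for rays winding any number of times around the BH. Theorem~\ref{thm:ph} sharpens the bounds of Refs.~\cite{YangLu,Gallo} by including the charge, and it needs only the NEC. Theorem~\ref{thm:kepler} replaces the total mass, which for a galaxy is far too large to be useful, by the mass read from one orbit.

Section~\ref{sec2} describes the geometry and reduces the field equations to one differential inequality. Section~\ref{sec3} proves the lensing theorems. Section~\ref{sec4} translates them into observables and returns to the URC and CDM halos. Section~\ref{sec5} gives the EHT constraints, and Section~\ref{sec6} concludes. We set $G=c=1$.

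\section{Black Hole Geometry in a General Dark Matter Halo}\label{sec2}

We write the metric in the quasiglobal coordinate $x$ (see, e.g., Ref.~\cite{Bronnikov}),
\begin{equation}\label{metric}
ds^2=-f(x)\,dt^2+\frac{dx^2}{f(x)}+r(x)^2\left(d\theta^2+\sin^2\theta\,d\phi^2\right).
\end{equation}
Since $r(x)$ is free, this is the general static, spherically symmetric metric. The sources are the Maxwell field of the charge $Q$ and a neutral halo with density $\rho$, radial pressure $p_r$ and tangential pressure $p_t$. Let $U=f/r^2$ be the photon potential, and let a prime denote $d/dx$. The Einstein equations are
\begin{align}
r''&=-4\pi r(\rho+p_r)/f,\label{E1}\\
(r^4U')'&=-2+4Q^2/r^2+\Sigma,\qquad \Sigma=16\pi r^2(\rho+p_t),\label{E2}\\
fr'^2+rr'f'&=1-Q^2/r^2+8\pi r^2p_r.\label{E3}
\end{align}
Throughout the paper, $f$ and $r$ are positive and $C^2$ for $x\ge x_{ph}$, and we assume the following.
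\begin{itemize}
\item[(H1)] The sphere $x=x_{ph}$ is the outermost photon sphere and is nondegenerate: $U'<0$ for $x>x_{ph}$, $U'(x_{ph})=0$ and $U''(x_{ph})<0$.
\item[(H2)] As $x\to\infty$, we have $f\to1$, $r'\to1$, $rf'\to0$ and $\Sigma\to0$.
\item[(H3)] The halo obeys the NEC for $x\ge x_{ph}$: $\rho+p_r\ge0$ and $\rho+p_t\ge0$.
\end{itemize}
The halo need not be dilute, and (H2) allows its total mass to diverge. Nothing is assumed inside the photon sphere.

\subsection{The URC and CDM profiles}

The URC \cite{Salucci} and Navarro--Frenk--White \cite{NFW} densities are
\begin{equation}\label{profiles}
\rho_{\rm URC}=\frac{\rho_0r_0^3}{(r+r_0)(r^2+r_0^2)},\qquad
\rho_{\rm CDM}=\frac{\rho_0r_0^3}{r(r+r_0)^2}.
\end{equation}
Any realization of these densities with nonnegative pressures, such as an Einstein cluster, obeys (H3).

The rotation-curve metrics on which Ref.~\cite{Molla} is based are covered as well. They have $r=x$ and $f=e^{2\Phi}-2M_{\rm BH}/r+Q^2/r^2$, where $\Phi$ is the Newtonian potential of the nominal density $\rho_N$. Equation~\eqref{E2} and the inequality $e^{-2\Phi}-1\ge-2\Phi$ give
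\begin{equation}
e^{-2\Phi}\Sigma=2r^2\Phi''+4r^2\Phi'^2+2(e^{-2\Phi}-1)\ge2r^2\Phi''-4\Phi
=8\pi r^2\rho_N+16\pi\int_r^\infty\rho_N(s)\,s\,ds\ge0 .
\end{equation}
Also $\rho+p_r=0$ by Eq.~\eqref{E1}, so (H3) holds. For both profiles $\Phi$, $r\Phi'$ and $r^2\Phi''$ are $O(r^{-1}\ln r)$, which gives (H2).

\subsection{Reduction to one inequality}

Define
\begin{equation}
y=\int_x^\infty\frac{dx}{r^2},\qquad w=\frac1r .
\end{equation}
The coordinate $y$ increases from $0$ at infinity to $y_{ph}$ at the photon sphere. We denote derivatives with respect to it by subscripts. We have $w_y=r'$, and $w_{yy}=-r^2r''\ge0$ by Eq.~\eqref{E1} and (H3). Thus $w$ is convex, with $w(0)=0$ and $w_y(0)=1$. It follows that
\begin{equation}\label{convex}
w_y\ge1,\qquad w\ge y,\qquad \frac{w_y}{w}\ge\frac1y .
\end{equation}
Equation~\eqref{E2} becomes
\begin{equation}\label{master}
U_{yy}-2\frac{w_y}{w}U_y=-2+4Q^2w^2+\Sigma .
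\end{equation}
Since $U_y=w(2fr'-rf')$, assumption (H2) and Eq.~\eqref{master} show that $U\in C^2[0,y_{ph}]$, with $U(0)=U_y(0)=0$ and $U_{yy}(0)=2$. By (H1), $U_y>0$ on $(0,y_{ph})$. Equations~\eqref{convex} and \eqref{master} then give
\begin{equation}\label{N}
N\equiv U_{yy}-\frac{2U_y}{y}+2-4Q^2y^2
=\Sigma+2U_y\Big(\frac{w_y}{w}-\frac1y\Big)+4Q^2(w^2-y^2)\ \ge\ 0 .
\end{equation}

Two monotone quantities follow by direct differentiation:
\begin{align}
\mu(y)&=\frac{2y+4Q^2y^3-U_y}{6y^2}, & \mu_y&=-\frac{N}{6y^2}\le0,\label{mu}\\
C(y)&=y^2(1-Q^2y^2)+yU_y-3U, & C_y&=yN\ge0 .\label{C}
\end{align}
Since $C(0)=0$, we have $C\ge0$. The function $\mu$ is an analogue, in the coordinate $y$, of the mass function of Ref.~\cite{YangLu}.

We define the total mass by $M=\lim_{y\to0}\mu$, allowing $M=\infty$. It equals the ADM mass under the usual falloff $f=1-2M/r+o(1/r)$, $rf'=2M/r+o(1/r)$, $r'=1+o(1/r)$.

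If $N\equiv0$ on $(0,y_1]$, then Eq.~\eqref{N} forces $w=y$ and Eq.~\eqref{mu} gives $\mu=M$. In that case the geometry outside the sphere $y=y_1$ is exactly RN with parameters $(M,Q)$.

\section{Strong Gravitational Lensing by Charged Black Holes in Arbitrary Halos}\label{sec3}

Put $E=1/u^2$, and let a dot denote $d/d\phi$. An equatorial ray coming from infinity satisfies
\begin{equation}\label{ray}
\dot y^2=E-U(y),\qquad \ddot y=-\tfrac12U_y,\qquad y(0)=0,\quad \dot y(0)=\sqrt E .
\end{equation}
The critical impact parameter is $u_{ph}=U(y_{ph})^{-1/2}$. For $u>u_{ph}$ the ray reaches its turning point at $\phi=\Theta(E)$, where
\begin{equation}\label{Theta}
\Theta(E)=\int_0^E\frac{dU}{U_y\sqrt{E-U}},\qquad \alpha_D(u)=2\Theta-\pi .
\end{equation}
The function $U_y$ is $C^1$, and $\ddot y<0$ at the turning point. Hence $\Theta$ is $C^1$, by differentiable dependence on initial data and the implicit function theorem. Since $U(y_{ph})-U=O((y_{ph}-y)^2)$, Fatou's lemma gives $\Theta\to\infty$ as $u\downarrow u_{ph}$. The leading behavior is $\alpha_D\sim-\bar a\ln(u/u_{ph}-1)$ \cite{Bozza}, with
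\begin{equation}\label{abar}
\bar a^{-2}=-\tfrac12U_{yy}(y_{ph}).
\end{equation}

\subsection{The RN reference lenses}

For an RN lens of mass $m$ we have $y=1/r$, and the potential is
\begin{equation}
F(y)=y^2-2my^3+Q^2y^4 .
\end{equation}
It has $N=C=0$ and $\mu=m$. Its derivative $F_y$ has a positive zero exactly when $m>0$ and $m\ge m_c\equiv\sqrt8\,|Q|/3$. We allow this whole range as reference lenses, including the horizonless ones with $m<|Q|$.

Let $y_m$ be the first positive zero of $F_y$, and put $u_{RN}(m,Q)=F(y_m)^{-1/2}$. With $\xi=Q^2y_m^2$, one finds
\begin{equation}\label{RNpar}
0\le\xi\le\tfrac12,\qquad 3my_m=1+2\xi,\qquad 3u_{RN}^{-2}=y_m^2(1-\xi).
\end{equation}
Because $F_y(y_m)=0$, the function $u_{RN}$ increases strictly with $m$ and decreases strictly with $|Q|$. It runs from $\sqrt{12}\,|Q|$ to $\infty$ as $m$ runs from $m_c$ to $\infty$. On $(0,y_m)$ we have
\begin{equation}\label{RNfacts}
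F_y>0,\qquad yF_{yy}-2F_y=-2y(1-2Q^2y^2)<0,\qquad my<\tfrac23 .
\end{equation}
Let $\Theta_0(E,m)$ be the integral \eqref{Theta} for $F$, and let $\alpha_{RN}(u;m,Q)=2\Theta_0-\pi$.

\begin{lemma}\label{lem:RN}
For $m>m_c$ and $u>u_{RN}(m,Q)$, the function $\Theta_0$ is smooth, with $\partial_m\Theta_0>0$ and $\partial_E\Theta_0>0$. At fixed $u$, it diverges as $m$ increases to the value at which $u_{RN}=u$.
\end{lemma}

\begin{proof}
We use a substitution familiar from the theory of period functions \cite{Chicone}. The function $G=\sqrt F$ is smooth on $[0,y_m)$, with $G_y>0$. Setting $G=\sqrt E\sin\chi$ gives $\Theta_0=\int_0^{\pi/2}d\chi/G_y$, which is smooth in $(E,m)$.

At a fixed value of $F$,
\[
\partial_mF_y=-2y^2\left(3-yF_{yy}/F_y\right)<0
\]
by Eq.~\eqref{RNfacts}. Equation~\eqref{Theta} then gives $\partial_m\Theta_0>0$. The divergence follows by monotone convergence, since the integral is infinite for the critical ray.

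For $\partial_E\Theta_0>0$ it suffices to show $G_{yy}<0$. With $a=my$ and $\zeta=Q^2y^2$,
\[
-4F^{3/2}G_{yy}=F_y^2-2FF_{yy}=4y^2\,(2a-3a^2-3\zeta+6a\zeta-2\zeta^2).
\]
Here $0<a<2/3$ and $0\le\zeta\le9a^2/8$. The bracket is concave in $\zeta$. Its values at the two endpoints are $a(2-3a)$ and $a(2-3a)[27(1-a)^2+5]/32$. Both are positive, so the bracket is positive.
\end{proof}

The next lemma compares any potential satisfying $N\ge0$ with an RN potential, starting from an arbitrary sphere.

\begin{lemma}\label{lem:comp}
Let $0\le Y_1<Y_2$, and let $W\in C^2[Y_1,Y_2]$ satisfy
\begin{equation}\label{super}
W_Y>0,\qquad W_{YY}-\frac{2W_Y}{Y}+2-4Q^2Y^2\ge0\qquad\text{on }(Y_1,Y_2).
\end{equation}
Let $F$ be an RN potential with any real $m$ and with $F(Y_1)=W(Y_1)$. Suppose that $g=(W_Y-F_Y)/Y^2$ has a nonnegative limit at $Y_1$.

(a) The function $g$ is nonnegative and nondecreasing. In particular, $W_Y\ge F_Y$ and $W\ge F$.

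(b) Suppose also that $m>m_c$, $Y_1<y_m$, $W_Y(Y_2)>0$ and $E\equiv W(Y_2)<F(y_m)$. Then
\begin{equation}\label{compint}
\int_{W(Y_1)}^E\frac{dW}{W_Y\sqrt{E-W}}\le\int_{F(Y_1)}^E\frac{dF}{F_Y\sqrt{E-F}},
\end{equation}
with equality only if $g\equiv0$.
\end{lemma}

\begin{proof}
The second expression in Eq.~\eqref{super} equals $Y^2g_Y$. This proves (a).

For (b), note that $F\le W\le E<F(y_m)$ on the interval, so $Y_2<y_m$. Given $Y$, define $\bar Y\in[Y,y_m)$ by $F(\bar Y)=W(Y)$. Since $g$ is nonnegative and nondecreasing,
\[
F(\bar Y)-F(Y)=W(Y)-F(Y)=\int_{Y_1}^Yg(t)\,t^2dt\le\tfrac13g(Y)Y^3 .
\]
On $[Y,\bar Y]$, Eq.~\eqref{RNfacts} gives $F_{YY}(t)\le2F_Y(t)/Y$. Hence
\[
F_Y(\bar Y)-F_Y(Y)\le\frac2Y\left[F(\bar Y)-F(Y)\right]\le\tfrac23g(Y)Y^2 .
\]
Therefore $W_Y(Y)-F_Y(\bar Y)\ge\frac13g(Y)Y^2\ge0$. At equal values of the two potentials, $W$ is thus at least as steep as $F$, and it is strictly steeper wherever $g>0$. This proves (b).
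\end{proof}

\subsection{The photon sphere}

\begin{theorem}\label{thm:ph}
Under (H1)--(H3),
\begin{equation}\label{Qa}
12\,Q^2\le u_{ph}^2\left(1-\bar a^{-4}\right).
\end{equation}
For $Q\ne0$, equality holds if and only if the geometry outside the photon sphere is RN with charge $Q$. If $M$ is finite, then $M>0$, $M\ge m_c$ and
\begin{equation}\label{uM}
u_{ph}\le u_{RN}(M,Q).
\end{equation}
\end{theorem}

\begin{proof}
Put $\xi=Q^2y_{ph}^2$. By Eq.~\eqref{abar}, the inequality $N(y_{ph})\ge0$ reads $\xi\le(1-\bar a^{-2})/2<1/2$. The inequality $C(y_{ph})\ge0$ reads $3u_{ph}^{-2}\le y_{ph}^2(1-\xi)$. Since $\xi(1-\xi)$ increases on $[0,1/2]$,
\[
3Q^2u_{ph}^{-2}\le\xi(1-\xi)\le\tfrac14\left(1-\bar a^{-4}\right).
\]
For $Q\neq0$, equality requires $C(y_{ph})=0$, which means $N\equiv0$. Conversely, $N\equiv0$ gives equality in both steps.

Next, $M\ge\mu(y_{ph})=(1+2\xi)/(3y_{ph})$. This is positive, and it is at least $m_c$ by the arithmetic--geometric mean inequality. Apply Lemma~\ref{lem:comp}(a) with $W=U$, $Y_1=0$ and $m=M$, so that $g=6(M-\mu)$. It gives $F_y(y_{ph})\le0$, hence $y_M\le y_{ph}$. Then $U(y_{ph})\ge U(y_M)\ge F(y_M)$, which is Eq.~\eqref{uM}.
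\end{proof}

Equation~\eqref{Qa} implies $u_{ph}>\sqrt{12}\,|Q|$. There is therefore a unique mass $m_{ph}>m_c$ such that
\begin{equation}
u_{RN}(m_{ph},Q)=u_{ph}.
\end{equation}
Equation~\eqref{uM} says that $m_{ph}\le M$.

\subsection{The deflection angle at all impact parameters}

\begin{theorem}\label{thm:main}
Assume (H1)--(H3). For every $u>u_{ph}$ there is a unique $m_L(u)>m_c$ with $u_{RN}(m_L,Q)<u$ and
\begin{equation}
\alpha_D(u)=\alpha_{RN}\big(u;m_L(u),Q\big).
\end{equation}
The function $m_L$ is $C^1$, and
\begin{equation}\label{mono}
\frac{dm_L}{du}\ge0,\qquad m_{ph}\le m_L(u)\le M .
\end{equation}
The derivative vanishes at $u$ if and only if the geometry outside the turning point of that ray is RN with charge $Q$. Moreover, $m_L\to m_{ph}$ as $u\downarrow u_{ph}$. If $M$ is finite, then $m_L\to M$ as $u\to\infty$.
\end{theorem}

The proof rests on the fact that the true deflection curve can cross an RN curve in only one direction.

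\begin{lemma}\label{lem:cross}
Let $m>m_c$ and $u>\max\{u_{ph},u_{RN}(m,Q)\}$, and suppose that $\Theta(E)=\Theta_0(E,m)$. Then exactly one of the following holds:

(i) $m=M$, and $N\equiv0$ along the ray;

(ii) $m<M$, and $d\Theta/dE<\partial_E\Theta_0$.
\end{lemma}

\begin{proof}
Suppose first that $m\ge M$. Lemma~\ref{lem:comp}(b) applies with $W=U$, $Y_1=0$ and $g=6(m-\mu)$. Equality of the angles forces $\mu\equiv m$ along the ray, which is case (i).

Now let $m<M$. Let $y(\phi)$ and $y_0(\phi)$ solve Eq.~\eqref{ray} for the potentials $U$ and $F$, with the same $E$. Put $v=\dot y$ and $v_0=\dot y_0$. Both functions start at $\sqrt E$, are positive on $[0,\Theta)$, and have a simple zero at $\Theta$. Define
\begin{equation}\label{D}
D=\dot vv_0-v\dot v_0=\tfrac12\left[F_y(y_0)\,v-U_y(y)\,v_0\right].
\end{equation}

\emph{Step 1: $D>0$ for small $\phi>0$.} We have $U_y(y)=F_y(y)-6(\mu-m)y^2$. Both $y$ and $y_0$ equal $\sqrt E\,\phi+O(\phi^3)$, and both $v$ and $v_0$ equal $\sqrt E+O(\phi^2)$. Hence
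\[
D=3(\mu-m)y^2v_0+O(\phi^3).
\]
Since $M>m$, the difference $\mu-m$ exceeds a positive constant near $y=0$. This proves the claim.

\emph{Step 2: $D>0$ on all of $(0,\Theta)$.} Suppose that $D$ has a first zero $\phi_1\in(0,\Theta)$. On $[0,\phi_1]$ the ratio $v/v_0$ increases strictly from $1$ to a value $1/\lambda$, with $0<\lambda<1$. Put $y_1=y(\phi_1)$ and $Y_1=y_0(\phi_1)$. Integrating $\lambda v<v_0<v$ gives
\begin{equation}\label{sandwich}
\lambda y_1<Y_1<y_1 .
\end{equation}
On the remaining part of the ray, where $y\ge y_1$, define
\begin{equation}
Y=Y_1+\lambda(y-y_1),\qquad W(Y)=F(Y_1)+\lambda^2\left[U(y)-U(y_1)\right].
\end{equation}
Because $\lambda v(\phi_1)=v_0(\phi_1)$, we have $\dot Y^2=E-W(Y)$. Because $D(\phi_1)=0$, we have $W_Y(Y_1)=\lambda U_y(y_1)=F_Y(Y_1)$.

Equation~\eqref{sandwich} implies $\lambda y<Y<y$ for all $y\ge y_1$. Since $W_Y=\lambda U_y>0$, Eq.~\eqref{N} gives
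\[
W_{YY}=U_{yy}\ge\frac{2U_y}{y}-2+4Q^2y^2>\frac{2W_Y}{Y}-2+4Q^2Y^2 .
\]
Lemma~\ref{lem:comp}(b) therefore applies with $g\not\equiv0$, so the inequality \eqref{compint} is strict. But its two sides are the angles that the two rays sweep from $\phi_1$ to their turning points, and both equal $\Theta-\phi_1$. This contradiction proves the claim.

It follows that $v/v_0$ increases strictly on $[0,\Theta)$. Letting $\phi\to\Theta$, we obtain
\begin{equation}\label{slope}
|\dot v(\Theta)|>|\dot v_0(\Theta)| .
\end{equation}

\emph{Step 3: Sturm comparison of neighboring rays.} Let $J=\partial y/\partial E$ at fixed $\phi$, and let $V=-\frac12U_{yy}(y(\phi))$. Then
\[
\ddot v=Vv,\qquad \ddot J=VJ,\qquad J(0)=0,\qquad v\dot J-\dot vJ=\tfrac12 .
\]
Thus $J/v=\int_0^\phi d\phi/(2v^2)$ and $J(\Theta)=-1/[2\dot v(\Theta)]>0$. Differentiating the condition $v(\Theta)=0$ with respect to $E$ gives
\begin{equation}\label{dTheta}
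\frac{d\Theta}{dE}=-\frac{\dot J}{\dot v}\bigg|_\Theta=\frac{1}{2\dot v^2}\,\frac{\dot J}{J}\bigg|_\Theta .
\end{equation}
The same relations hold for the RN ray, with a subscript $0$.

The function $R=JJ_0/(vv_0)$ starts at $0$ and increases strictly. Since $\dot D=(V-V_0)vv_0$,
\[
(\dot JJ_0-J\dot J_0)\big|_\Theta=\int_0^\Theta(V-V_0)JJ_0\,d\phi=\int_0^\Theta\dot DR\,d\phi=-\int_0^\Theta D\dot R\,d\phi<0 .
\]
The boundary term at $\Theta$ vanishes. Indeed, $D(\Theta)=0$ and $\dot D=O((\Theta-\phi)^2)$, so $D=O((\Theta-\phi)^3)$, whereas $R=O((\Theta-\phi)^{-2})$.

We conclude that $\dot J/J<\dot J_0/J_0$ at $\Theta$. The latter ratio is positive, by Lemma~\ref{lem:RN} and Eq.~\eqref{dTheta}. Using Eq.~\eqref{slope}, we find at $\phi=\Theta$
\[
\frac{d\Theta}{dE}<\frac{1}{2\dot v^2}\frac{\dot J_0}{J_0}<\frac{1}{2\dot v_0^2}\frac{\dot J_0}{J_0}=\partial_E\Theta_0 .
\]
This is case (ii).
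\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $m_c<m<m_{ph}$, and consider $\Theta(E)-\Theta_0(E,m)$ on $0<E<u_{ph}^{-2}$. It tends to $+\infty$ at the right endpoint, because $u_{RN}(m,Q)<u_{ph}$. If it had a zero, its derivative at the largest zero would be nonnegative. Since $m<m_{ph}\le M$, this would contradict Lemma~\ref{lem:cross}. Hence $\Theta(E)>\Theta_0(E,m)$ for all such $E$ and $m$.

By Lemma~\ref{lem:RN}, $\Theta_0$ increases strictly and continuously to infinity as $m$ increases at fixed $E$. So $m_L$ exists, is unique, and satisfies $m_L\ge m_{ph}$. Lemma~\ref{lem:cross} gives $m_L\le M$. By the implicit function theorem, $m_L$ is $C^1$ and
\[
\frac{dm_L}{dE}=\frac{d\Theta/dE-\partial_E\Theta_0}{\partial_m\Theta_0}.
\]
In case (ii) of Lemma~\ref{lem:cross} this is negative, so $dm_L/du>0$. If instead $N\equiv0$ along the ray, then $m_L=M$ for this and all larger $u$, so the derivative vanishes.

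The limit at $u_{ph}$ follows from $u_{ph}\le u_{RN}(m_L(u),Q)<u$. If $M$ is finite, Eq.~\eqref{mu} gives $U_y=2\sqrt U\,[1-2M\sqrt U+o(\sqrt U)]$ as $y\to0$. Equation~\eqref{Theta} then gives $\alpha_D=4M/u+o(1/u)$. The same expansion holds for each RN lens with its own mass. Hence $m_L(u)$ eventually exceeds every $m<M$, and $m_L\to M$.
\end{proof}

Since $\alpha_{RN}$ increases with the mass, Theorem~\ref{thm:main} encloses the exact deflection angle:
\begin{equation}\label{enclose}
\alpha_{RN}(u;m_{ph},Q)\ \le\ \alpha_D(u)\ \le\ \alpha_{RN}(u;m_L(u_1),Q)\ \le\ \alpha_{RN}(u;M,Q),
\qquad u_{ph}<u\le u_1 .
\end{equation}
Here an upper bound is read as $+\infty$ if the reference lens captures the ray. The first inequality is strict unless the geometry outside the photon sphere is RN with charge $Q$. In that case all three are equalities. The middle bound remains useful when $M=\infty$: one measured deflection, at $u_1$, bounds the deflections at smaller impact parameters.

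\section{Comparison of Lensing Observables}\label{sec4}

\subsection{Relativistic images}

Let $D_{ol}$ be the distance to the lens, and let $u_{2\pi}$ be the impact parameter of any ray deflected by $2\pi$. The standard observables are \cite{Bozza,BozzaMancini}
\begin{equation}
\theta_\infty=\frac{u_{ph}}{D_{ol}},\qquad S=\frac{u_{2\pi}-u_{ph}}{D_{ol}},\qquad
r_{mag}=\frac{5\pi}{\bar a\ln10},\qquad \Delta T_{2,1}=2\pi u_{ph}.
\end{equation}
The last two are the usual leading-order expressions for the flux ratio and the time delay.

The function $\alpha_{RN}$ decreases with $u$. Equations~\eqref{enclose} and \eqref{Qa} therefore give, at equal $\theta_\infty$, $D_{ol}$ and $Q$,
\begin{equation}
S\ge S^{RN},\qquad
r_{mag}\le r_{mag}^{RN}=\frac{5\pi}{\ln10}\Big(1-\frac{12Q^2}{u_{ph}^2}\Big)^{1/4}.
\end{equation}
So every admissible halo moves these observables in the same direction. The second inequality can be written as
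\begin{equation}\label{Qobs}
|Q|\le\frac{\Delta T_{2,1}}{4\sqrt3\,\pi}\left[1-\Big(\frac{r_{mag}\ln10}{5\pi}\Big)^4\right]^{1/2},
\end{equation}
which involves neither the mass nor the distance.

An RN field of charge $Q_2$ can itself be regarded as a field of smaller charge $Q_1$ plus an admissible halo, with $N=4(Q_2^2-Q_1^2)y^2>0$. This observation has three consequences.
\begin{itemize}
\item By Eq.~\eqref{enclose}, the RN deflection at fixed $u$ and $u_{ph}$ increases strictly with $|Q|$, for every $u>u_{ph}$. This is an exact counterpart of the trend found near the photon sphere in Ref.~\cite{Molla}.
\item For given $u_{ph}$ and $Q$, every $\bar a$ allowed by Eq.~\eqref{Qa} occurs for some admissible halo.
\item A halo can imitate a charge exactly. Under (H1)--(H3), lensing therefore gives no positive lower bound on $|Q|$.
\end{itemize}

\subsection{The shadow and the Keplerian mass}

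Consider a circular geodesic at $x_*>x_{ph}$. Its angular velocity seen from infinity satisfies $\Omega^2=f'/(2rr')$. Its apparent radius $B=U(x_*)^{-1/2}$ is the largest impact parameter of light leaving the sphere $x=x_*$. A distant observer who applies Kepler's third law obtains the mass
\begin{equation}
M_K=\Omega^2B^3 .
\end{equation}

\begin{theorem}\label{thm:kepler}
Assume (H1)--(H3) and $p_r(x_*)\ge0$. Then $M_K\ge m_{ph}$, that is,
\begin{equation}\label{uK}
u_{ph}\le u_{RN}(M_K,Q).
\end{equation}
\end{theorem}

\begin{proof}
A star denotes a value at the orbit. Put $s=w/w_y=1/(rr')$ and $\zeta=Q^2w_*^2$. Equation~\eqref{master} at the photon sphere gives $Q^2w^2<1/2$ there, so $\zeta<1/2$. The definition of $\Omega$ and Eq.~\eqref{E3} give
\begin{equation}\label{orbit}
s_*U_{y*}=2(U_*-\Omega^2),\qquad U_*+2\Omega^2=s_*^2\left(1-\zeta+8\pi r_*^2p_{r*}\right).
\end{equation}
Define
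\begin{equation}\label{Y1}
Y_1=\min\bigg\{w_*,\ \sqrt{\frac{U_*+2\Omega^2}{1-\zeta}}\bigg\},\qquad
\bar Q=\frac{|Q|w_*}{Y_1}\ge|Q|,\qquad Y=Y_1+y-y_* .
\end{equation}
Since $w_y\ge1$ and $p_{r*}\ge0$, we have $Y_1\ge s_*$. Convexity of $w$ gives $s_y\le1$, so $s\le Y$ for $y\ge y_*$. Integrating $w_y/w\ge1/Y$ then gives $|Q|w\ge\bar QY$. By Eq.~\eqref{master}, $U$ as a function of $Y$ satisfies Eq.~\eqref{super} with charge $\bar Q$.

Let $F$ be the RN potential with charge $\bar Q$ whose mass $m$ is fixed by $F(Y_1)=U_*$. The identity $C=0$ for $F$, together with Eqs.~\eqref{orbit} and \eqref{Y1}, gives
\[
Y_1F_Y(Y_1)=3U_*-Y_1^2(1-\zeta)\ge s_*U_{y*}>0 .
\]
We claim that $F_Y(Y_1)\le U_{y*}$. If the minimum in Eq.~\eqref{Y1} is the second entry, then $Y_1F_Y(Y_1)=s_*U_{y*}\le Y_1U_{y*}$. If it is the first entry, we use $C(y_*)\ge0$, $y_*\le w_*$ and $\zeta<1/2$ to get
\[
3U_*\le y_*^2(1-Q^2y_*^2)+y_*U_{y*}\le w_*^2(1-\zeta)+w_*U_{y*},
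\]
which again gives the claim.

Lemma~\ref{lem:comp}(a) now shows that $F\le U$ and $F_Y\le U_y$ from the orbit down to the photon sphere. Thus $F_Y$ is positive at $Y_1$ and nonpositive at the photon sphere. It follows that $m>0$, $9m^2\ge8\bar Q^2$ and $Y_1<y_m\le Y(y_{ph})$. As in Theorem~\ref{thm:ph}, we obtain $u_{ph}\le u_{RN}(m,\bar Q)$.

It remains to show $m\le M_K$. Put $a=mY_1$ and $k=1-2a+\zeta=U_*/Y_1^2>0$. Equation~\eqref{Y1} gives $\Omega^2\ge Y_1^2(a-\zeta)$, so
\begin{equation}\label{MKm}
M_K\ge m\,(1-\zeta/a)\,k^{-3/2}.
\end{equation}
Since $\zeta\le9a^2/8$ and $a<2/3$, we have $\zeta(1+a)\le2a^2$. This is equivalent to $k\le1-\zeta/a$. In particular $k\le1$, so $k^{3/2}\le1-\zeta/a$ and $M_K\ge m$. Finally, $u_{RN}(m,\bar Q)\le u_{RN}(M_K,Q)$ by the monotonicity of $u_{RN}$.
\end{proof}

For an RN lens, Eq.~\eqref{MKm} is an equality and $M_K\to m$ for distant orbits. The bound \eqref{uK} is therefore sharp.

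The pressure condition cannot simply be dropped. Take $Q=0$ and $p_r=-\rho$, with a small nonincreasing density that is constant in a large core. The NEC holds, because $\rho+p_t=-\frac12r\,d\rho/dr$. In the core, however, $\Omega^2=m_0/r^3-8\pi\rho/3$ with constant $m_0$, and this passes through zero at a finite radius.

\subsection{Size of the effect for the URC and CDM halos}

Suppose that the halo between the horizon and the orbit has $p_r=0$ and $\rho\ge0$. Then $fr'^2=1-2m(r)/r+Q^2/r^2$, with $dm/dr=4\pi r^2\rho$. Let $m_h\ge|Q|$ be the value of $m(r)$ at the horizon, let $m_*=m_h+\Delta m$ be its value at the orbit, and put $\kappa=r'(x_*)$.

In the proof of Theorem~\ref{thm:kepler} we now have $Y_1=w_*/\kappa$. The reference lens has mass $\kappa m_*$ and charge $\kappa|Q|$, and it reproduces both $B$ and $\Omega$. Its critical impact parameter is $u_{\rm ref}=\kappa\,u_{RN}(m_*,Q)$.

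Inside the orbit, $r'\ge\kappa$ and $m(r)\ge m_h$. Hence $\kappa^2U$ is at most the RN potential of mass $m_h$ at the same $r$, and $u_{ph}\ge\kappa\,u_{RN}(m_h,Q)$. Equation~\eqref{RNpar} gives $\partial\ln u_{RN}/\partial\ln m=(1+2\xi)/(1-\xi)$, which is at most $2$ for $m\ge|Q|$. Therefore
\begin{equation}\label{size}
0\le1-\frac{u_{ph}}{u_{\rm ref}}\le\frac{2\Delta m}{m_h}.
\end{equation}
The matter outside the orbit drops out of this ratio. The underlying rescaling by a constant redshift is known for halos with an inner cavity \cite{Toshmatov,Shen}.

For densities not exceeding those of Eq.~\eqref{profiles}, we have $\Delta m\le\frac{4\pi}3\rho_0r_*^3$ (URC) and $\Delta m\le2\pi\rho_0r_0r_*^2$ (CDM). Table~\ref{tab1} evaluates Eq.~\eqref{size} for the parameters of Ref.~\cite{Molla}. The effect is at least four orders of magnitude below the present EHT precision of about ten percent.

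\begin{table}[h]
\caption{Upper limits on the fractional halo effect in Eq.~\eqref{size}, for illustrative orbital radii. The masses are $6.5\times10^9M_\odot$ for $M87^*$ and $4.3\times10^6M_\odot$ for $SgrA^*$.}\label{tab1}
\begin{tabular}{llcccc}
\hline\hline
BH & Halo & $\rho_0\ (M_\odot/{\rm kpc}^3)$ & $r_0$ (kpc) & $r_*$ (pc) & Upper limit\\
\hline
$M87^*$ & URC & $6.9\times10^6$ & 91.2 & 10 & $9\times10^{-9}$\\
$M87^*$ & CDM & $2.53\times10^5$ & 130 & 10 & $6.4\times10^{-6}$\\
$SgrA^*$ & URC & $5.2\times10^7$ & 7.8 & 0.01 & $1.1\times10^{-13}$\\
$SgrA^*$ & CDM & $5.23\times10^7$ & 8.1 & 0.01 & $1.3\times10^{-7}$\\
\hline\hline
\end{tabular}
\end{table}

The inequalities also provide a check on model calculations. For the CDM halo of $M87^*$ at $Q=0$, Ref.~\cite{Molla} lists $\bar a=0.999997$, whereas the untruncated metric must have $\bar a\ge1$. The difference comes from a sign in the truncated lapse. With $\epsilon=8\pi\rho_0r_0^2\simeq5.1\times10^{-6}$, the halo factor $(1+r/r_0)^{-\epsilon r_0/r}$ begins with $1-\epsilon$, while the series used there begins with $1+\epsilon$. The corrected value is $\bar a\simeq1+\epsilon/2$, so the URC and CDM halos shift $\bar a$ in the same direction.

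\section{Halo-Independent Constraints from EHT Observations of $M87^*$ and $SgrA^*$}\label{sec5}

Every ray with $u>u_{ph}$ escapes. The shadow radius therefore satisfies $u_{sh}\le u_{ph}$, even if there are further photon spheres inside. Let $\mathcal M$ be the total mass $M$, a lensing mass $m_L(u)$, or a Keplerian mass $M_K$ as in Theorem~\ref{thm:kepler}. In each case,
\begin{equation}
u_{sh}\le u_{RN}(\mathcal M,Q).
\end{equation}
Equation~\eqref{RNpar} gives
\[
\frac{27m^2}{u_{RN}^2}=1+3\xi-4\xi^3,\qquad \frac{|Q|}{m}=\frac{3\sqrt\xi}{1+2\xi},
\]
and both expressions increase on $0\le\xi\le1/2$. An observational lower limit $u_{sh}\ge3\sqrt3\,\eta\,\mathcal M$, with $1/\sqrt2\le\eta\le1$, thus implies
\begin{equation}\label{qmax}
\frac{|Q|}{\mathcal M}\le\frac{3\sqrt\xi}{1+2\xi},\qquad
\xi=\sin\Big[\tfrac13\arcsin\big(\eta^{-2}-1\big)\Big].
\end{equation}
This is the vacuum RN relation, now established as an upper bound for every admissible halo. No smaller bound holds for the whole class, because vacuum RN belongs to it.

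Table~\ref{tab2} evaluates Eq.~\eqref{qmax} for two sets of $1\sigma$ inputs. The first follows Ref.~\cite{Molla}. It identifies the ring diameters $42\pm3\,\mu$as and $51.8\pm2.3\,\mu$as with the shadow, and it fixes the Schwarzschild values of $\theta_\infty$ at $19.9633\,\mu$as and $26.3826\,\mu$as. The resulting limits agree to about $0.004$ with those quoted there for the two particular halos.

The second set includes the uncertainty in the mass-to-distance ratio and the calibration between ring and shadow. It gives $\eta=0.83$ for $M87^*$ \cite{Kocherlakota} and $u_{sh}\ge4.55\,\mathcal M$ for $SgrA^*$ \cite{Vagnozzi}. We regard this second set as the realistic one.

\begin{table}[h]
\caption{Charge limits from Eq.~\eqref{qmax}, with the measured mass identified with $\mathcal M$.}\label{tab2}
\begin{tabular}{llcc}
\hline\hline
BH & Input & $\eta$ & Upper limit on $|Q|/\mathcal M$\\
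\hline
$M87^*$ & ring diameter, fixed mass \cite{Molla} & 0.9768 & 0.368\\
$SgrA^*$ & ring diameter, fixed mass \cite{Molla} & 0.9381 & 0.587\\
$M87^*$ & calibrated shadow \cite{Kocherlakota} & 0.83 & 0.90\\
$SgrA^*$ & calibrated shadow \cite{Vagnozzi} & 0.876 & 0.80\\
\hline\hline
\end{tabular}
\end{table}

Two qualifications apply. First, the published masses come from eccentric orbits or from stellar dynamics. Identifying them with $M_K$ is a modeling step that Theorem~\ref{thm:kepler} does not cover. Second, $\mathcal M$ includes enclosed halo mass. A limit on the ratio of charge to horizon mass requires separate information about that mass.

\section{Discussion and Conclusions}\label{sec6}

We have shown that the NEC alone orders the lensing of static, spherical, charged BHs. The RN-equivalent mass $m_L(u)$ never decreases with the impact parameter. The exact deflection angle therefore lies between the RN curve with the same critical impact parameter and the RN curve with the same total mass. No expansion in the halo density or in $u-u_{ph}$ enters the proof.

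At a given critical impact parameter, a halo can only move the relativistic images outward and lower $r_{mag}$, as extra charge would. At a given Keplerian mass, a halo with nonnegative radial pressure at the orbit cannot enlarge the shadow beyond its RN value. DM of this kind can thus imitate a charge, but it cannot hide one. For this reason the vacuum limits on the charge remain valid without a halo model. A measurement of $r_{mag}$ and $\Delta T_{2,1}$ would also remove the need for a mass, through Eq.~\eqref{Qobs}. For the smooth URC and CDM halos, realized without radial pressure, the effect on the shadow is far below present sensitivity.

The proofs rely on staticity and spherical symmetry, and they concern rays that turn outside the outermost photon sphere. Whether a monotone lensing mass exists for rotating BHs or nonspherical halos remains open, as does the extension of Theorem~\ref{thm:kepler} to eccentric orbits.

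\end{document}
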